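\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remas}[theo]{Remarks}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Generic sequences and jumps of the Mordell--Weil rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\to U$ be a family of abelian varieties over a number field $k$, and let $W$ be a variety mapping to $X$, whose image dominates $U$ with positive relative dimension. Colliot-Th\'el\`ene proved that if $W(k)$ is not thin, then the fibres whose rank exceeds the generic rank are Zariski dense. We show that Zariski density of $W(k)$ suffices, unless the family has a factor which comes from one fixed variety of dimension less than $\dim W$ or belongs to a fixed finite list. In particular, on any surface with dense rational points, the rank of the Jacobian jumps infinitely often in every non-isotrivial pencil of curves, with at most one exception. The main tool is an extension of Silverman's specialization theorem to bases of any dimension, with no non-degeneracy assumption. In the appendix we observe that removing the exceptions would imply that the ranks of elliptic curves over $\Q$ are unbounded.
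\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a number field and $\pi:X\to U$ an abelian scheme over a smooth geometrically integral $k$-variety of positive dimension. Write $A$ for its generic fibre, an abelian variety over $K=k(U)$, and $r$ for the rank of $A(K)$. We study the set
$$\cR=\{m\in U(k):\ \rk X_m(k)\geq r+1\}.$$
Let $W$ be a smooth projective geometrically integral $k$-variety of dimension $n\ge1$, with function field $L$. A \emph{$W$-family} is an abelian scheme as above together with a rational map $\phi:W\dashrightarrow X$ such that $\psi=\pi\circ\phi$ is dominant and $\dim\phi(W)>\dim U$. For example, $W$ may be a compactification of $X$, or $X$ may be the Jacobian of a fibration of $W$ in curves of positive genus.

Each of the following properties implies the next one (see \S\ref{back} for the second and third).
\begin{itemize}
\item The variety $W$ is $k$-rational.
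\item The set $W(k)$ is not thin.
\item The variety $W$ has the weak Hilbert property.
\item The set $W(k)$ is Zariski dense.
\end{itemize}

Colliot-Th\'el\`ene \cite[Thm.~3.3]{CT} proved that if $W(k)$ is not thin, then $\cR$ is Zariski dense in $U$ for every $W$-family. This is the weakest hypothesis in his theorem. It enters through N\'eron's specialization theorem, which says nothing about points in a certain thin set.

Our main result, Theorem~\ref{main}, treats the two remaining properties. The following two statements, proved in \S\ref{jump}, involve no Hilbert property at all.

\begin{theo}\label{A}
Assume that $W(k)$ is Zariski dense. There exist a subfield $L_0\supset k$, algebraically closed in $L$, and an abelian variety $E$ over $L$, with
$$\trdeg_k L_0+\dim E<\dim W,$$
such that the following holds for every $W$-family. The set $\cR$ is Zariski dense in $U$, unless $A_L$ shares a simple isogeny factor with $E$ or with an abelian variety defined over $L_0$.
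\end{theo}

The point is that $L_0$ and $E$ are the same for all families. For instance, on an arbitrary surface with dense rational points, at most one non-isotrivial pencil of curves can have only finitely many rank jumps (Proposition~\ref{surf}).

\begin{theo}\label{B}
Let $X_i\to U_i$, $1\le i\le n=\dim W$, be $W$-families over curves, whose generic fibres have no isotrivial factor. Assume that $(\psi_1,\dots,\psi_n):W\dashrightarrow U_1\times\dots\times U_n$ is dominant. Then there is a dense open set $V\subset W$ such that every $w\in V(k)$ satisfies $\psi_i(w)\in\cR_i$ for at least one $i$.
\end{theo}

This goes beyond N\'eron's theorem even for $W=\PP^2$. Given two such pencils of plane curves, every rational point off a fixed curve produces a jump in one of them.

As in \cite{CT}, the generic point of $W$ shows that $\rk A(L)\ge r+1$. What changes is the specialization step. Theorem~\ref{spec} bounds the failure of injectivity along a generic sequence of points of growing height, for all abelian varieties over $L$ at once.

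The results below include:
\begin{itemize}
\item parts (vi), (vii) and (viii) of \cite[Thm.~3.3]{CT}, which we extend to varieties with the weak Hilbert property;
\item Silverman's specialization theorem \cite[Thm.~C]{Si} and its generalization by Ge \cite[Thm.~A]{Ge}.
\end{itemize}
Ge's generalization requires maximal variation over $W$, which a $W$-family never has. The proof of Theorem~\ref{spec} nevertheless builds on his method, and on work of Habegger, Gao and Dimitrov--Gao--Habegger. Remarks~\ref{credit} give the details.

We do not prove that Zariski density suffices with no exception. For non-isotrivial elliptic curves alone, that statement would imply unboundedness of ranks over $\Q$ (\S\ref{app}). Nor does our method give the jumps by two which Loughran and Salgado \cite{LS} obtain from conic bundles.

\section{Background}\label{back}

Fix algebraic closures $\bar k\subset\C$ and $\bar L\supset\bar k$. Transcendence degrees are taken over $k$. Fix a very ample divisor $H$ on $W$ and an associated height $h\ge1$ on $W(\bar k)$. A sequence in $W(\bar k)$ is \emph{generic} if each proper closed subset contains only finitely many of its terms. There are countably many closed subsets, so every Zariski dense set contains a generic sequence. By Northcott's theorem, $h$ tends to infinity along a generic sequence of $k$-points.

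A \emph{cover} of $W$ is a finite surjective morphism $Y\to W$ with $Y$ normal and integral. A subset of $W(k)$ is \emph{thin} if it lies in the union of a proper closed subset and of the images of $Y(k)$ for finitely many covers of degree at least $2$. It is \emph{strongly thin} if these covers can be taken ramified. Following Corvaja and Zannier \cite{CZ}, $W$ has the \emph{weak Hilbert property} if $W(k)$ is not strongly thin. They prove that $W_{\bar k}$ is algebraically simply connected if $W(k)$ is not thin. By contrast, abelian varieties with dense rational points have the weak Hilbert property \cite{CDJLZ}.

Let $B$ be an abelian variety over $L$. The group $B(L)$ is finitely generated. Over a small enough dense open set $V\subset W$, the variety $B$ extends to an abelian scheme $\mathcal B$, and its points and endomorphisms extend too. For $w\in V(\bar k)$ we have the specialization map $sp_w:P\mapsto P(w)$ on $B(L)$. It is injective on torsion. Simple factors are always taken up to isogeny over the ground field.

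Let $L_0\supset k$ be algebraically closed in $L$. A simple abelian variety over $L$ \emph{comes from $L_0$} if it is isogenous to the base change of an abelian variety over $L_0$. Equivalently, its $L/L_0$-trace is non-zero. The trace commutes with extension of $L_0$ \cite[\S6]{Con}. Hence, if $B_{L\bar L_0}$ is the base change of an abelian variety over $\bar L_0$, then every simple factor of $B$ comes from $L_0$.

For an abelian variety $B$ over $\bar L$ and $Q\in B(\bar L)$, there is a smallest algebraically closed subfield $F(B,Q)\subset\bar L$ to which the pair descends. Indeed, polarizations and level structures descend to any such subfield, so $F(B,Q)$ is the algebraic closure of the residue field of the corresponding point of the universal abelian variety. Algebraic subgroups descend as well. So $F(B,Q)$ is unchanged by isogeny, and it can only decrease on passing to a quotient, or to an abelian subvariety containing $Q$. We put $F(B)=F(B,0)$. An abelian variety has \emph{no isotrivial factor} if, over the algebraic closure, none of its non-zero abelian subvarieties descends to $\bar k$.

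Let $\mathcal B\to V$ be as above, of relative dimension $g$. Over a small ball $\Delta\subset V(\C)$, a basis of the period lattice identifies $\mathcal B(\C)|_\Delta$ with $(\R/\Z)^{2g}\times\Delta$, real-analytically. A point $P\in B(L)$ thus gives a \emph{Betti map} $\beta_P:\Delta\to\R^{2g}$, well defined up to an additive constant. By linearity we define $\beta_\xi$ for $\xi\in B(L)\otimes\R$. Its fibres are complex analytic. Indeed, the equation $\beta_\xi=c$ says that a fixed real combination of abelian logarithms equals a fixed real combination of periods.

Let $\mathfrak A_g\to\mathbb A_g$ be the universal abelian variety for a polarization type $D$ and a level at least $3$. It has a uniformization $u:\C^g\times\mathfrak H_g\to\mathfrak A_g(\C)$, with period matrix $\Pi_\tau=(D,\tau)$. An irreducible \emph{algebraic} subset of $\mathfrak H_g$, or of $\C^g\times\mathfrak H_g$, is an analytic component of a set defined by polynomial equations. An irreducible subvariety of $\mathbb A_g$ or $\mathfrak A_g$ is \emph{bi-algebraic} if the components of its inverse image are algebraic. We use the following results of Gao (\cite[Thm.~1.1 and \S3]{G1}; see also \cite[\S5]{G2}).

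\begin{theo}\label{gao}
Let $\tilde\Lambda\subset\C^g\times\mathfrak H_g$ be an irreducible germ of analytic curve, and let $\mathcal F$ be the smallest bi-algebraic subvariety of $\mathfrak A_g$ containing $u(\tilde\Lambda)$.

(i) If $\tilde\Lambda$ lies in an algebraic set $\Theta$ and $u(\tilde\Lambda)$ lies in a subvariety $Z$, then $\dim\Theta+\dim Z\ge1+\dim\mathcal F$.

(ii) The image $\mathcal T$ of $\mathcal F$ in $\mathbb A_g$ is bi-algebraic. For some finite cover $\mathcal T'\to\mathcal T$, the variety $\mathcal F$ is the image of the translate of an abelian subscheme of $\mathfrak A_g\times_{\mathbb A_g}\mathcal T'$ by a torsion section and by a constant section of a constant abelian subscheme.
\end{theo}

\section{Specialization along a generic sequence}

For a simple abelian variety $S$ over $L$, put $D_S=\End(S)\otimes\Q$. This is a division algebra, and $\ker(sp_w)\otimes\Q$ is a $D_S$-subspace of $S(L)\otimes\Q$.

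\begin{theo}\label{spec}
Let $(w_j)$ be a generic sequence in $W(\bar k)$ with $h(w_j)\to\infty$. After passing to a subsequence, the following hold.

(i) For each simple abelian variety $S$ over $L$, the $D_S$-dimension of $\ker(sp_{w_j})\otimes\Q$ has a constant value $\kappa(S)$ for large $j$.

(ii) There is a subfield $L_0\supset k$, algebraically closed in $L$, such that
\begin{equation}\label{ineq}
\trdeg L_0+\sum_S\kappa(S)\dim S\le n-1,
\end{equation}
where $S$ runs through the isogeny classes of simple abelian varieties over $L$ which do not come from $L_0$.
\end{theo}

We need two lemmas.

\begin{lem}\label{height}
Let $B$ be an abelian variety over $L$, let $\hat h$ be the fibrewise N\'eron--Tate height attached to a symmetric very ample line bundle, and let $|\cdot|$ be a norm on $M=B(L)\otimes\R$.

(i) There is $c_0>0$ such that $\hat h(\xi(w))\le c_0|\xi|^2h(w)$ for all $\xi\in M$ and all $\bar k$-points $w$ of a dense open set.

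(ii) Let $\xi\in M$ be such that $\beta_\xi$ is an immersion at some point. There are $c,c'>0$ such that $\hat h(\xi(w))\ge c\,h(w)-c'$ for all $\bar k$-points $w$ of a dense open set.
\end{lem}

\begin{proof}
After shrinking $V$, the line bundle embeds $\mathcal B$ in $\PP^N\times V$. A point $P\in B(L)$ is then the graph of a map $f_P:V\to\PP^N$. By the theorem of Silverman and Tate (\cite[Thm.~A]{Si}, \cite[Thm.~A.1]{DGH}), there is $c_1$, independent of $P$ and $w$, with
\begin{equation}\label{ST}
|\hat h(P(w))-h_{\PP^N}(f_P(w))|\le c_1h(w).
\end{equation}
For fixed $P$ we have $h_{\PP^N}(f_P(w))=O(h(w))$ on a dense open set. Applying this to generators of $B(L)$ and using the Cauchy--Schwarz inequality gives (i).

For (ii), assume $|\xi|=1$. Consider $P\in B(L)$ with $|P|\ge1$ and $P/|P|$ close to $\xi$. The positive constants $c_2,c_3,c_4$ below do not depend on $P$. Choose a birational morphism $\mu:W_P\to W$, with $W_P$ smooth and projective, such that $f_P\mu$ is a morphism. Put
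$$G=(f_P\mu)^*\mathcal O(1)+\mu^*H,\qquad d_i=G^i\cdot(\mu^*H)^{n-i}>0.$$
The number $d_1-d_0$ is the height of $P\in\PP^N(L)$ over the function field $L$ polarized by $H$. By N\'eron--Tate theory \cite[Ch.~5]{Lang}, it is a quadratic form in $P$ up to a bounded function. The divisors $G$ and $\mu^*H$ are nef, so $d_i^2\ge d_{i-1}d_{i+1}$ \cite[\S1.6]{Laz}. Hence
$$d_{n-1}\le d_0(d_1/d_0)^{n-1}\le c_2|P|^{2n-2}.$$

By Wirtinger's theorem, $d_n$ is a fixed multiple of the volume of the graph of $f_P$ for the Fubini--Study metrics. Let $\Delta$ be a small closed ball on which $\beta_\xi$ is an immersion. The projection from the compact set $\mathcal B(\C)|_\Delta$ to $(\R/\Z)^{2g}$ has bounded differential. So this volume is at least a fixed positive multiple of
$$I(P)=\int_\Delta\|\wedge^{2n}d\beta_P\|.$$
The function $I$ is continuous and homogeneous of degree $2n$ on $M$, and $I(\xi)>0$. Therefore $d_n\ge c_3|P|^{2n}$.

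We can thus find a rational number $a\ge c_4|P|^2$ with $d_n>na\,d_{n-1}$. By Siu's criterion \cite[Thm.~2.2.15]{Laz}, $G-a\mu^*H$ is big, so its height is bounded below on a dense open set. With \eqref{ST} this gives, on a dense open set depending on $P$,
$$\hat h(P(w))\ge(c_4|P|^2-c_1-1)h(w)-O_P(1).$$
Now fix $P$ with $c_4|P|^2\ge2(c_1+1)$ and $\big|P/|P|-\xi\big|^2\le c_4/(8c_0)$. By (i),
$$\frac{c_4}2h(w)-O(1)\le\frac{\hat h(P(w))}{|P|^2}\le2\hat h(\xi(w))+\frac{c_4}4h(w).$$
This proves (ii).
\end{proof}

Let $B$ be an abelian variety over $L$, let $Q\in B(L)$ be a point whose multiples are Zariski dense in $B$, and let $e\in\End(B)\otimes\R$. For an abelian subvariety $C\subset B_{\bar L}$, put
$$F_C=F(B_{\bar L}/C,\ Q\bmod C),\qquad\lambda(C)=\tfrac12\dim_\R e\,H_1(C,\R),$$
$$\delta(C)=\trdeg F_C+\lambda(C).$$
Here $2\lambda(C)$ is the rank of $ev$ on $H_1(B,\R)$, for any endomorphism $v$ with image $C$. The representation of the semisimple algebra $\End(B_{\bar L})\otimes\R$ on homology is determined by its trace, which is defined algebraically. So $\lambda(C)$ may be computed on any complex fibre, and is invariant under $\mathrm{Gal}(\bar L/L)$. It is an integer, since $e$ acts $\C$-linearly on the Lie algebra. We also have $F_{\sigma C}=\sigma F_C$ for $\sigma\in\mathrm{Gal}(\bar L/L)$. Thus $\delta$ is Galois invariant.

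\begin{lem}\label{degen}
If $\beta_{eQ}$ is nowhere an immersion, then $\delta(C)\le n-1$ for some $C$.
\end{lem}

\begin{proof}
If $\trdeg F(B,Q)<n$, take $C=0$. Otherwise, choose a polarization of $B$ and a level structure over a connected \'etale $V_{\bar k}$-scheme $V'$. The map $\iota:V'\to\mathfrak A_g$ defined by $(B,Q)$ is generically finite onto its image. After shrinking $V'$, its differential is everywhere injective.

By Baire's theorem there is $v_0\in V'(\C)$, lying on no proper closed $\bar k$-subvariety, at which $d\beta_{eQ}=e\,d\beta_Q$ attains its greatest rank. This rank is less than $2n$. So the fibre of $\beta_{eQ}$ has positive dimension at $v_0$, and contains an irreducible analytic curve $\Lambda$ through $v_0$. Let $Z$ be the Zariski closure of $\Lambda$ in $V'_\C$. As $Z$ contains $v_0$, restriction of functions embeds $\bar k(V')$ in $\C(Z)$. Extend this to an embedding of $\bar L$ in an algebraic closure $\Omega$ of $\C(Z)$.

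Let $\mathcal F$ and $\mathcal T$ be attached to $\iota(\Lambda)$ as in Theorem~\ref{gao}. Apply part (ii) of that theorem at the generic point of $Z$. We get an abelian subvariety $C\subset B_\Omega$ with
$$\dim C=\dim\mathcal F-\dim\mathcal T,$$
such that $Q\bmod C$ is, up to torsion, the image of a $\C$-point of a constant abelian variety. Since the multiples of $Q$ are dense, that constant variety maps onto $B_\Omega/C$. So the pair $(B_\Omega/C,Q\bmod C)$ descends to $\C$. Like every abelian subvariety of $B_\Omega$, the variety $C$ is defined over $\bar L$. Looking at the moduli point of the pair, we see that $F_C\subset\C$ inside $\Omega$. The field $\C(Z)$ is generated by $\C$ and $\bar k(V')$, so
\begin{equation}\label{dimZ}
\dim Z\le n-\trdeg F_C.
\end{equation}

There is a smooth variety $Z'$, finite \'etale over a dense open subset of $Z$, over which $C$ extends to an abelian subscheme and the pair $(B/C,Q)$ becomes constant. Replace $\Lambda$ by a small disc in $\Lambda$ which lifts to $Z'$. This changes neither $Z$ nor $\mathcal F$. Along $\Lambda$, the map $\beta_Q$ is constant modulo $H_1(C,\R)$ and constant modulo $\ker e$. So it takes its values in a coset $b+T$, where
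$$T=H_1(C,\R)\cap\ker e.$$
At each point of $\Lambda$, the space $T$ is a complex subspace of the Lie algebra, of dimension $s=\dim C-\lambda(C)$.

The corresponding lift of $\iota(\Lambda)$ to $\C^g\times\mathfrak H_g$ therefore lies in the set $\Theta$ of pairs $(z,\tau)$ satisfying two conditions:
\begin{itemize}
\item $\tau$ lies in a fixed component of the inverse image of $\mathcal T$;
\item the complex span of $\Pi_\tau T$ and $z-\Pi_\tau b$ has dimension at most $s$.
\end{itemize}
These conditions are algebraic. The complex span of $\Pi_\tau T$ always has dimension at least $s$, so each fibre of $\Theta\to\mathfrak H_g$ is empty or an affine space of dimension $s$. Theorem~\ref{gao}(i) gives
$$\dim\mathcal T+s+\dim Z\ge1+\dim\mathcal T+\dim C,$$
that is, $\dim Z\ge1+\lambda(C)$. We conclude by \eqref{dimZ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spec}]
There are countably many abelian varieties over $L$, so a diagonal argument gives (i). Let $S_1,S_2,\dots$ represent the isogeny classes with $\kappa_i=\kappa(S_i)>0$. If there are none, take $L_0=k$.

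\emph{Step 1: passing to the limit.} Choose a $D_{S_i}$-basis of $S_i(L)\otimes\Q$ in $S_i(L)$, and regard it as an $L$-point $Q_i$ of a power $B_i$ of $S_i$. Evaluation at $Q_i$ identifies $\Hom(B_i,S_i)\otimes\Q$ with $S_i(L)\otimes\Q$. For large $j$, a basis of $\ker(sp_{w_j})\otimes\Q$ thus gives a surjective homomorphism $B_i\to S_i^{\kappa_i}$ which kills $Q_i(w_j)$.

Fix a polarization of $B_i$, with Rosati involution $\dagger$. Let $e_{ij}\in\End(B_i)\otimes\Q$ be the symmetric idempotent which projects along the identity component of the kernel of this homomorphism. It factors through that homomorphism up to isogeny, so $e_{ij}Q_i\in B_i(L)\otimes\Q$ specializes to zero at $w_j$. Moreover
$$\Tr(e_{ij}e_{ij}^\dagger)=\Tr(e_{ij})=2\kappa_i\dim S_i.$$
The Rosati form is positive definite. After a second diagonal extraction we may therefore assume that, for each $i$, the $e_{ij}$ converge to some $e_i\in\End(B_i)\otimes\R$. This is an idempotent of trace $2\kappa_i\dim S_i$, so it has that rank on homology.

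For $N\ge1$, put $B^{(N)}=\prod_{i\le N}B_i$, $Q=(Q_i)_{i\le N}$ and $e=(e_i)_{i\le N}$. If the list of the $S_i$ is finite, take $B_i=0$ beyond its end. No non-zero homomorphism $B^{(N)}\to S_i$ kills $Q$, so the multiples of $Q$ are Zariski dense in $B^{(N)}$. The element $eQ$ has the same specialization at $w_j$ as $((e_i-e_{ij})Q_i)_{i\le N}$, which tends to $0$. By Lemma~\ref{height}(i),
$$\hat h((eQ)(w_j))=o(h(w_j)).$$
The sequence is generic and $h(w_j)\to\infty$, so Lemma~\ref{height}(ii) shows that $\beta_{eQ}$ is nowhere an immersion. By Lemma~\ref{degen}, the minimum $\delta_N$ of $\delta$ on the abelian subvarieties of $B^{(N)}_{\bar L}$ is at most $n-1$.

\emph{Step 2: a canonical minimizer.} Let $C,C'$ be two such subvarieties, and let $C''$ be the identity component of $C\cap C'$. We have $F_{C+C'}\subset F_C\cap F_{C'}$. The map $B^{(N)}/C''\to B^{(N)}/C\times B^{(N)}/C'$ has finite kernel, so $F_{C''}$ lies in the algebraic closure of $F_CF_{C'}$. Hence
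$$\trdeg F_{C+C'}+\trdeg F_{C''}\le\trdeg F_C+\trdeg F_{C'}.$$
The same inequality holds for $\lambda$ by linear algebra, and hence for $\delta$. So if $C$ and $C'$ minimize $\delta$, then so does $C''$. There is therefore a smallest minimizer $C_N$. It is Galois invariant, hence defined over $L$, and the field $F_N=F_{C_N}$ is Galois stable.

\emph{Step 3: the fields $F_N$ stabilize.} Let $p:B^{(N+1)}\to B^{(N)}$ be the projection. We have $F_{p(C)}\subset F_C$ and $\lambda(p(C))\le\lambda(C)$, so
$$\delta_N\le\delta(p(C_{N+1}))\le\delta_{N+1}\le n-1.$$
For large $N$, the first two inequalities are equalities. Then $F_{p(C_{N+1})}=F_{N+1}$, and $p(C_{N+1})$ is a minimizer, so it contains $C_N$. Thus $F_{N+1}\subset F_N$. A decreasing sequence of algebraically closed subfields of $\bar L$ is eventually constant. Let $F$ be the final value of $F_N$, and put $L_0=F\cap L$. This field is algebraically closed in $L$. Since $F$ is Galois stable, the minimal polynomial over $L$ of an element of $F$ has its coefficients in $L_0$. Hence $F=\bar L_0$.

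\emph{Step 4: descent.} Let $N$ be large and put $B'=B^{(N)}/C_N$. There are a pair $(B_0,Q_0)$ over $F$ and an isomorphism $\theta:B_{0,\bar L}\to B'_{\bar L}$ sending $Q_0$ to the image of $Q$. For $\sigma\in\mathrm{Gal}(\bar L/LF)$, the maps $\theta$ and $\theta^\sigma$ agree on the multiples of $Q_0$, which are dense. So $\theta$ is defined over $LF$. By \S\ref{back}, every simple factor of $B'$ comes from $L_0$.

If $i\le N$ and $S_i$ does not come from $L_0$, the map $B_i\to B'$ is therefore zero, that is, $B_i\subset C_N$. Summing over these $i$ gives
$$\trdeg L_0+\sum_i\kappa_i\dim S_i\le\trdeg F+\lambda(C_N)=\delta_N\le n-1.$$
Letting $N$ tend to infinity, we obtain \eqref{ineq}.
\end{proof}

\begin{remas}\label{credit}
(i) For $n=1$, inequality \eqref{ineq} says that $L_0=k$ and that $\kappa(S)=0$ whenever $S$ has zero $L/k$-trace. This is Silverman's theorem. For any $n$, it gives $\kappa(S)=0$ when $F(S)=\bar L$ and $\dim S\ge n$. For such $S$, specialization is thus injective outside a proper closed set and a set of bounded height, which gives \cite[Thm.~A]{Ge}. When the geometrically simple factors have maximal variation and dimension greater than $n$, the set of bounded height can be omitted \cite[Prop.~7.5]{BCGT}. We do not recover that refinement.

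(ii) The use of real homomorphisms and compactness is due to Habegger \cite{Ha}, and was carried over to abelian schemes by Ge. Lemma~\ref{height} is a version with real coefficients of the height inequality of \cite{DGH}. Lemma~\ref{degen} is such a version of one half of Gao's criterion \cite[Thm.~1.1]{G2}. Close variants of both are in \cite{Ge}, where they give bounded height on non-degenerate subvarieties. The new part of our argument is the treatment of the degenerate case, which yields one field $L_0$ for all abelian varieties over $L$.
\end{remas}

For rational points we also have the following refinement of N\'eron's theorem. Its proof follows the one in Serre \cite[\S11.1]{Se}, keeping track of ramification.

\begin{prop}\label{neron}
Assume that $W(k)$ is Zariski dense. Let $S$ be a simple abelian variety over $L$ which does not become constant on any connected finite \'etale cover of $W_{\bar k}$. Then $sp_w$ is defined and injective on $S(L)$ for all $w\in W(k)$ outside a strongly thin set.
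\end{prop}

\begin{proof}
Extend $S$ to an abelian scheme $\mathcal S\to V$, and let $T$ be the integral homology $H_1$ of a complex fibre. Let $N$ be the kernel of the map of \'etale fundamental groups $\pi_1(V)\to\pi_1(W)$. It is the closure of the image of the kernel $N_0$ of $\pi_1(V(\C))\to\pi_1(W(\C))$.

By Faltings \cite[Ch.~VI]{FW}, $T\otimes\Q_p$ is a semisimple $\pi_1(V)$-module with commutant $\End(S)\otimes\Q_p$. The normal subgroup $N$ also acts semisimply. So $T_\Q$ is the direct sum of $T_\Q^{N_0}$ and $\sum_{\nu\in N_0}(\nu-1)T_\Q$. The projector onto the first summand is rational and commutes with $\pi_1(V)$. It therefore lies in the division algebra $D_S$, and equals $0$ or $1$.

Suppose it equals $1$. The Tate module is then unramified on $W$, so $S$ extends to a polarized abelian scheme over $W$ \cite[\S4]{Gr}. As $W$ is proper, the fibres over $W(k)$ have good reduction outside a fixed finite set of places. By Faltings' finiteness theorem \cite{FW}, they fall into finitely many polarized isomorphism classes. Since $W(k)$ is dense, the moduli map is constant. So $S$ becomes constant on the \'etale cover which trivializes its $3$-torsion, contrary to our assumption.

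Hence $T^{N_0}=0$, and we can fix a prime $\ell$ with $(T/\ell T)^N=0$. Let $P$ run through representatives of the non-zero classes of $S(L)/\ell$. Consider the finite \'etale $V$-schemes $[\ell]^{-1}P$ and $\mathcal S[\ell]\setminus\{0\}$. Their geometric fibres have no point fixed by $N$. Indeed, a fixed point in $[\ell]^{-1}P$ would be unique, hence fixed by $\pi_1(V)$, and we would have $P\in\ell S(L)$. So the connected components of these schemes define ramified covers of $W$.

If $w\in V(k)$ lifts to none of them, then $\mathcal S_w(k)[\ell]=0$ and $S(L)/\ell\to\mathcal S_w(k)/\ell$ is injective. The kernel of $sp_w$ is then finitely generated and $\ell$-divisible. It is therefore finite, hence zero.
\end{proof}

\section{Rank jump}\label{jump}

The extra point comes from the following observation of Colliot-Th\'el\`ene \cite[Lemme~3.1]{CT}, who traces the idea to N\'eron.

\begin{lem}\label{generic}
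For every $W$-family, $\rk A(L)\ge r+1$.
\end{lem}

\begin{proof}
The map $\phi$ defines a point $x\in A(L)$ whose image in $A$ is not closed. Multiplication by a non-zero integer is finite, so no non-zero multiple of $x$ lies in $A(K)$.
\end{proof}

Given a $W$-family, let $\mathcal G$ be the set of $w\in W(k)$ at which $\psi$ is defined and
$$\rk X_{\psi(w)}(k)\ge\rk A(L).$$
By the lemma, $\psi(\mathcal G)\subset\cR$. So $\cR$ is Zariski dense in $U$ as soon as $\mathcal G$ is Zariski dense in $W$. Outside a proper closed subset, a $k$-point $w$ lies in $\mathcal G$ whenever $sp_w$ is injective for each simple factor of $A_L$.

We can now state the main theorem. Part (i) contains Theorem~\ref{A}.

\begin{theo}\label{main}
Let $W$ be a smooth projective geometrically integral variety of dimension $n$ over a number field $k$, and let $L=k(W)$.

Let $\Sigma\subset W(k)$ be Zariski dense. There exist subfields $k\subset L_0\subset L_1$, algebraically closed in $L$, and an abelian variety $E$ over $L$, with
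$$\trdeg L_0+\dim E<n\qquad\text{and}\qquad\trdeg L_1<n,$$
such that (i) and (ii) hold for every $W$-family.

(i) If no simple factor of $A_L$ comes from $L_0$ or is a factor of $E$, then $\mathcal G\cap\Sigma$ is Zariski dense in $W$, and $\cR$ is Zariski dense in $U$.

(ii) The same conclusion holds if $A$ is an elliptic curve with $j(A)\notin L_1$. It also holds if $U$ is a curve, $A$ has no isotrivial factor and $k(U)\not\subset L_1$.

\smallskip
Suppose now that $W$ has the weak Hilbert property. Consider a $W$-family. Assume either that $\pi_1(W_{\bar k})$ is finite, or that no simple factor of $A_L$ becomes constant on a connected finite \'etale cover of $W_{\bar k}$.

(iii) The set $W(k)\setminus\mathcal G$ is strongly thin, and $\cR$ is Zariski dense in $U$.

(iv) If moreover $W'\dashrightarrow U_{\bar k}$ has geometrically integral generic fibre for every connected finite \'etale cover $W'\to W_{\bar k}$, then $\cR$ is not thin.
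\end{theo}

\begin{proof}
(i) Apply Theorem~\ref{spec} to a generic sequence $(w_j)$ in $\Sigma$. Let $E$ be the product of the simple varieties $S$, one in each isogeny class, which have $\kappa(S)>0$ and do not come from $L_0$. By \eqref{ineq}, $\trdeg L_0+\dim E<n$. Under the hypothesis of (i), $\kappa$ vanishes on all simple factors of $A_L$. So $w_j\in\mathcal G$ for large $j$.

(ii) Let $F_1$ be the algebraic closure of the field generated by $L_0$ and the $F(S)$, where $S$ runs through the simple factors of $E$ with $\trdeg F(S)=1$. Put $L_1=F_1\cap L$. Then $\trdeg L_1\le\trdeg L_0+\dim E<n$. Let $S$ be a simple factor of $A_L$. The field $F(S)$ is the algebraic closure of $k(j(A))$ in the first case, and of $k(U)$ in the second. It has transcendence degree $1$ and is not contained in $F_1$. So $S$ neither comes from $L_0$ nor is a factor of $E$, and (i) applies.

(iii) Let $S$ be a simple factor of $A_L$. Suppose that $S$ becomes constant on a connected \'etale cover $W'$. By assumption $\pi_1(W')$ is then finite, so $W'$ has trivial Albanese variety. The points of $S(L)$ become constant sections on $W'$, and specialize injectively on a dense open set. Proposition~\ref{neron} applies to the other factors. So $W(k)\setminus\mathcal G$ is strongly thin. Hence $\mathcal G$ is not strongly thin, and in particular is dense.

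(iv) It suffices to show that the inverse image in $W(k)$ of a thin subset of $U(k)$ is strongly thin. A cover which is not geometrically integral has no dense set of $k$-points. So consider a geometrically integral cover $Y\to U$ of degree at least $2$. By the hypothesis for $W'=W_{\bar k}$, the algebra $k(Y)\otimes_KL$ is the function field of a geometrically integral cover $W_Y\to W$. This cover is ramified, since otherwise $W'=W_{Y,\bar k}$ would violate the hypothesis. Outside a proper closed subset, a point $w\in W(k)$ lifts to $W_Y(k)$ whenever $\psi(w)$ lifts to $Y(k)$. This proves the claim.
\end{proof}

The next statement has no exceptional families, and no hypothesis on $W(k)$.

\begin{theo}\label{several}
Let $X_i\to U_i$, $1\le i\le s$, be $W$-families with generic fibres $A_i$. Suppose that there are subfields $k\subset K_i\subset L$ such that:

(a) $L$ is algebraic over the compositum $K_1\cdots K_s$;

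(b) every simple factor $S$ of $A_{i,L}$ has $F(S)=\bar K_i$ and $\dim S\ge\trdeg K_i$.

Then there is a dense open set $V\subset W$ such that every $w\in V(k)$ satisfies $\psi_i(w)\in\cR_i$ for at least one $i$. In particular, if $W(k)$ is Zariski dense, then some $\cR_i$ is Zariski dense in $U_i$.
\end{theo}

\begin{proof}
Suppose that the set $\Sigma$ of $k$-points lying in none of the $\mathcal G_i$ is Zariski dense. Take $L_0$ and $E$ as in Theorem~\ref{main}. By part (i), each $A_{i,L}$ has a simple factor $S_i$ which comes from $L_0$ or is a factor of $E$. In the first case $\bar K_i\subset\bar L_0$. The fields $\bar K_i$ occurring in the second case depend only on the isogeny class of $S_i$. By (b), together they have transcendence degree at most $\dim E$. Now (a) gives $n\le\trdeg L_0+\dim E$, a contradiction.
\end{proof}

Theorem~\ref{B} is the case $K_i=k(U_i)$ with each $U_i$ a curve. One may also take $n$ families of elliptic curves, over bases of any dimension, with algebraically independent $j$-invariants.

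\begin{remas}
(i) If $W(k)$ is not thin, then $W$ has the weak Hilbert property and $\pi_1(W_{\bar k})$ is trivial. Parts (iii) and (iv) of Theorem~\ref{main} then give parts (vi) and (vii) of \cite[Thm.~3.3]{CT}, of which (viii) is a special case.

(ii) The condition on constant factors in Theorem~\ref{main}(iii) cannot be dropped. Let $A_0$ be an elliptic curve of positive rank over $k$. Then $W=X=A_0\times\PP^1$ has the weak Hilbert property \cite{CDJLZ}, but the rank in $X\to\PP^1$ never jumps.
\end{remas}

\section{Applications}

By a \emph{pencil} on a surface $W$ we mean a non-constant rational map $f:W\dashrightarrow\PP^1$ over $k$ with geometrically integral generic fibre, taken up to automorphisms of $\PP^1$. It is \emph{non-isotrivial} if the smooth projective model of its generic fibre has positive genus and non-constant moduli. We write $\cR_f$ for the set $\cR$ attached to its relative Jacobian.

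Earlier results on $\cR_f$ assume that the surface has a special geometry or a Hilbert property. See \cite{LS} for geometrically rational surfaces, \cite{Sa,PS} for K3 surfaces with two elliptic fibrations, and \cite{HS,AS} for pencils of higher genus. Here the surface is arbitrary.

\begin{prop}\label{surf}
Let $f_1,f_2$ be distinct non-isotrivial pencils on a surface $W$. Every $w\in W(k)$ outside a proper closed subset satisfies $f_1(w)\in\cR_{f_1}$ or $f_2(w)\in\cR_{f_2}$. Consequently, if $W(k)$ is Zariski dense, then $\cR_f$ is infinite for every non-isotrivial pencil $f$ on $W$, with at most one exception.
\end{prop}

\begin{proof}
The fields $k(f_1)$ and $k(f_2)$ are distinct and algebraically closed in $L$, so $f_1,f_2$ are algebraically independent. By Torelli's theorem, the Jacobian $J_i$ of the generic fibre of $f_i$ is not isotrivial. It is thus isogenous to $A_i\times A_i'$ with $A_i$ simple over $k(f_i)$ and not isotrivial. The geometrically simple factors of $A_i$ are conjugate, so $A_i$ has no isotrivial factor.

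A divisor $D$ of positive degree on the generic fibre gives a map $x\mapsto\deg(D)x-D$ from that curve to $J_i$. Differences of points of the curve generate $J_i$, so the induced map to $A_i$ is not constant. Thus $A_1$ and $A_2$ define $W$-families, to which Theorem~\ref{B} applies.

It remains to see that the rank of $A_i'$ drops at only finitely many $k$-points. Up to isogeny, $A_i'$ is the product of a variety of trace zero and a constant variety $A_0$. Silverman's theorem applies to the former, and $A_0(k(f_i))=A_0(k)$.
\end{proof}

For larger linear systems the exception disappears, and the jump is larger.

\begin{prop}
Let $W\subset\PP^N_k$ be a smooth geometrically integral surface, contained in no hyperplane, with $H^1(W,\mathcal O_W)=0$ and positive sectional genus. Let $X\to U$ be the relative Jacobian of its smooth hyperplane sections, of generic rank $r$. If $W(k)$ is Zariski dense, then the points $m\in U(k)$ with $\rk X_m(k)\ge r+N$ are Zariski dense in $U$.
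\end{prop}

\begin{proof}
Let $\rho=\rk\Pic(W)$. The universal hyperplane section is a projective bundle over $W$, so $\Pic(W)$ maps onto the Picard group of the generic hyperplane section. Hence $r\le\rho-1$.

The hyperplane sections are not rational, so $\deg W\ge N$. A general linear space of codimension $2$ meets $W$ transversally in $\deg W$ points, which span it. So the map sending $N-1$ points of $W$ to the pencil of hyperplanes through them dominates the Grassmannian of pencils. As $W(k)$ is dense, we get a Zariski dense set of Lefschetz pencils over $k$, each with at least $N$ closed base points.

The vanishing cycles of such a pencil are conjugate up to sign. They span the rational $H_1$ of a smooth member, because $b_1(W)=0$ \cite[Ch.~2--3]{Vo}. So they are non-zero. Hence all members are geometrically integral, and the pencil has infinite monodromy, so is not isotrivial.

The blow-up of the base locus has Picard rank at least $\rho+N$ over $k$, and the vertical divisors span a subgroup of rank $1$. So the Jacobian of the pencil has generic rank at least $\rho+N-2\ge r+N-1$. By Proposition~\ref{surf}, all these pencils but at most one contain infinitely many $k$-members of rank at least $r+N$. The union of these pencils is dense in $U$.
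\end{proof}

In higher dimension, say that $A$ has \emph{maximal variation} if $F(A)=\bar K$.

\begin{prop}
Assume that $W(k)$ is Zariski dense and $n\ge2$.

(i) Consider the fibrations $W\dashrightarrow U$ in geometrically integral curves of genus at least $n-1$ whose generic Jacobian is simple and has maximal variation. The set $\cR$ is Zariski dense for all of them, with at most one exception up to birational equivalence of the base.

(ii) Suppose that $W$ is birational in two ways to an abelian scheme, over bases $U_1,U_2$ of dimension $n/2$. Suppose that both generic fibres are simple and have maximal variation, and that $W\dashrightarrow U_1\times U_2$ is dominant. Then $\cR_1$ or $\cR_2$ is Zariski dense.
\end{prop}

\begin{proof}
In each case apply Theorem~\ref{several} to two distinct fibrations, with $K_i=k(U_i)$. The extensions $L/K_i$ are regular, so the generic fibres remain simple over $L$, and (b) holds. In case (i), $K_1$ and $K_2$ are distinct, algebraically closed in $L$ and of transcendence degree $n-1$, which gives (a). In case (ii), (a) holds by assumption.
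\end{proof}

\section{Appendix: Elliptic curves of large rank}\label{app}

One would like to take $L_1=k$ in Theorem~\ref{main}(ii). The following proposition shows what this would entail.

\begin{prop}
At least one of the following statements is true.

(a) The ranks of elliptic curves over $\Q$ are unbounded.

(b) There is a family of elliptic curves $X\to U$ over $\Q$, with non-constant $j$-invariant, such that $X(\Q)$ is Zariski dense and $\cR$ is empty.
\end{prop}

\begin{proof}
Let $Y\to U_0\subset\PP^1_\Q$ be the elliptic scheme $y^2=x^3+tx+1$. The section $P=(0,1)$ has infinite order by the Nagell--Lutz theorem, since $2P=(1/4,-9/8)$ at $t=1$. Let $Y^{(m)}$ be the $m$-th fibre power of $Y$ over $U_0$. The sections $(a_1P,\dots,a_mP)$, $a_i\in\Z$, are Zariski dense in $Y^{(m)}$, and hence so are the rational points. By repeated use of Lemma~\ref{generic}, the family $Y^{(m+1)}\to Y^{(m)}$ has generic rank at least $m+1$. If (a) fails, this family satisfies (b) for large $m$.
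\end{proof}

The heuristics of Park, Poonen, Voight and Wood \cite{PPVW} predict that (a) is false. If they are right, exceptional non-isotrivial families do occur in Theorem~\ref{A}.

In Theorem~\ref{spec} they occur unconditionally. Take for $W$ a smooth compactification of $Y$, and a generic sequence of rational points lying on multiples of the section $P$. Then $\kappa>0$ for the pull-back of $Y$ to $L$. So equality holds in \eqref{ineq}, whichever field $L_0$ is used.

\end{document}
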